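# Drag reduction by microscopic riblets for steady Navier–Stokes flows with slip boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional steady Navier–Stokes system with a Navier slip condition, and ask whether a roughness of vanishing amplitude and slope can lower the drag. This is impossible for Stokes flows, while Bonnivard and Bucur gave numerical evidence that it may happen in the presence of inertia. We prove that it happens generically, at every Reynolds number. Given any nondegenerate flow and any patch of the wall, an arbitrarily small smooth deformation of the patch produces a wall whose drag is strictly reduced by one family of riblets of period $\varepsilon$ and amplitude $\varepsilon^{3/2}$. The gain persists as $\varepsilon\to0$. We also prove the converse of the compactness theorem of Bucur, Feireisl and Nečasová: on a smooth wall, every friction-driven boundary condition is generated by some roughness. As an application, we construct stirred vessels in which microscopic roughness divides the drag of the unique steady flow by an arbitrarily large factor.

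## 1. Introduction

Surfaces covered with fine grooves, called riblets, can offer less resistance to a flow than smooth ones. Reductions of about ten percent have been measured [3], and they are usually attributed to the fact that the grooves hinder the motion across them more than the motion along them [17]. The effect is delicate, because roughness also creates small-scale velocity gradients, which dissipate energy.

Roughness has a particularly strong influence when the fluid may slip on the wall, since the impermeability condition then involves the oscillating normal. Asperities of vanishing size can turn slip into adherence [19, 10], or suppress it in one direction only [8]. For a periodic wall of period $\varepsilon$, the amplitude $\varepsilon^{3/2}$ is critical and produces a finite friction matrix. This was computed formally by Nye [18] and proved by Casado-Díaz, Luna-Laynez and Suárez-Grau [11].

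For general sequences of uniformly Lipschitz walls, Bucur, Feireisl and Nečasová [9] showed that, up to a subsequence, the limit is a *friction-driven boundary condition*. Such a condition is described by a measure, a matrix field and a family of subspaces. As far as we know, it has not been determined which of these conditions actually occur.

Bonnivard and Bucur [4] used this framework to study the minimization of the drag with respect to the microstructure of an obstacle. They showed that roughness increases the drag of a Stokes flow. For the Navier–Stokes system they put forward, on numerical grounds, the thesis that roughness placed on suitable parts of the obstacle may decrease it. We are not aware of a proof for any obstacle. We refer to [7] for a survey of wall laws, including the case of adherent walls.

In this paper we answer both questions in dimension three.

- Every friction-driven condition on a smooth wall is generated by smooth roughness with vanishing slope (Theorem 1).
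- Riblets reduce the drag as soon as the velocity and the adjoint velocity fail to be parallel at one point of the wall (Theorem 2).
- This failure is generic with respect to the shape, for every viscosity and every friction coefficient (Theorem 3 and Corollary 1).
- There is no universal bound on the factor by which the drag can be reduced (Theorem 4).

The results concern steady flows with slip. They make no claim about turbulent flows over no-slip walls.

Several of our tools come from earlier work. The limit of critical riblets is computed with test functions corrected by a boundary layer, as in [11, 5]. Theorem 1 is analogous to the density theorem for relaxed Dirichlet problems [12], and the use of an adjoint state for the drag goes back to Pironneau [20]. The proof of Theorem 3 follows the principle of Henry's rapidly oscillating deformations [16]. Its main point is that inertia enters the responses of the direct and adjoint flows with opposite signs, so that a ripple on the wall turns the two velocities in different directions.

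Sections 2 and 3 contain the setting and the notation. The main results are stated in Section 4 and proved in Section 5. Section 6 treats the stirred vessel, and one boundary layer computation is carried out in the Appendix.

## 2. Position of the problem

Let $\Omega\subset\mathbb R^3$ be a bounded connected open set of class $C^\infty$, with exterior normal $n$. We write $\partial\Omega=\Sigma\cup\Gamma$, where $\Sigma$ is one connected component of $\partial\Omega$ and the *wall* $\Gamma\neq\emptyset$ is the union of the others. The flow is driven by a datum
$$g\in C^\infty(\Sigma)^3,\qquad g\not\equiv0,\qquad \int_\Sigma g\cdot n=0 .$$

### 2.1. The equations and boundary conditions

Given $\nu>0$ and $\beta\ge0$, we consider
$$-\nu\Delta u+u\cdot\nabla u+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Sigma, \tag{2.1}$$
$$u\cdot n=0,\qquad [2\nu D(u)n]_{tan}+\beta u=0\ \text{ on }\Gamma . \tag{2.2}$$
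Here $D(u)$ is the symmetric part of $\nabla u$ and $[\cdot]_{tan}$ is the tangential part. We set
$$\mathbf W=\{v\in H^1(\Omega)^3:\ v=0\text{ on }\Sigma\},\qquad \mathbf V=\{v\in\mathbf W:\ \operatorname{div}v=0,\ v\cdot n=0\text{ on }\Gamma\},$$
and $\mathbf V_g=\hat g+\mathbf V$, where $\hat g$ is a smooth solenoidal extension of $g$ supported in a thin collar of $\Sigma$. Define
$$a(u,\varphi)=2\nu\int_\Omega D(u):D(\varphi)+\beta\int_\Gamma u\cdot\varphi,\qquad c(u,v;\varphi)=\int_\Omega u\cdot D(\varphi)v .$$
By Korn's inequality, $a$ is coercive on $\mathbf W$. A solution of (2.1)–(2.2) is a field $u\in\mathbf V_g$ such that $a(u,\varphi)=c(u,u;\varphi)$ for all $\varphi\in\mathbf V$. Its *drag* is the dissipated power
$$T(u)=a(u,u).$$
In the main example, $\Gamma$ bounds an obstacle, $\Sigma$ surrounds it, and $g$ is a constant vector. Then $T(u)$ is the scalar product of $g$ with the force exerted on the obstacle.

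### 2.2. Rough walls and friction laws

For $\eta\in C^\infty(\Gamma)$ small in $C^1$, we denote by $\Omega_\eta$ the domain bounded by $\Sigma$ and by the rough wall
$$\Gamma_\eta=\{x+\eta(x)n(x):\ x\in\Gamma\}.$$
On $\Omega_\eta$ we consider the same problem (2.1)–(2.2), with the same $\nu$, $\beta$ and $g$.

Capacity means Newtonian capacity, and "q.e." means outside a set of zero capacity. Traces on $\Gamma$ are identified with their quasi-continuous representatives. A convergent sequence in $H^{1/2}(\Gamma)$ has a subsequence converging q.e. (see [1]).

**Definition 1.** Let $\mu$ be a nonnegative Borel measure on $\Gamma$, possibly infinite, which vanishes on sets of zero capacity. Let $A$ be a Borel field of nonnegative symmetric matrices, and let $\mathcal V(x)$, $x\in\Gamma$, be subspaces of the tangent planes. The associated *friction law* is
$$Q(v)=\int_\Gamma Av\cdot v\,d\mu\quad\text{if }v(x)\in\mathcal V(x)\text{ q.e.},\qquad Q(v)=+\infty\quad\text{otherwise}.$$

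These are the friction-driven conditions of [9]. By Fatou's lemma and convexity, $Q$ is weakly lower semicontinuous on $\mathbf V$. A *$Q$-solution* is a field $u\in\mathbf V_g$ with $Q(u)<\infty$ and
$$a(u,\varphi)+Q(u,\varphi)=c(u,u;\varphi)\qquad\text{for all }\varphi\in\mathbf V\text{ with }Q(\varphi)<\infty, \tag{2.3}$$
where $Q(\cdot,\cdot)$ is the bilinear form of $Q$. Its drag is $T_Q(u)=a(u,u)+Q(u)$. For a continuous field $B$ of nonnegative symmetric matrices, we write $Q_B(v)=\int_\Gamma Bv\cdot v$.

## 3. Notation

Near $\Gamma$, we denote by $d(x)$ the distance to $\Gamma$ and by $\bar x$ the nearest point of $\Gamma$. Thus $n(\bar x)=-\nabla d(x)$ in $\Omega$. We fix a cut-off function $\rho=\rho(d)$, equal to $1$ near $\Gamma$ and supported in a collar of $\Gamma$ that does not meet $\operatorname{supp}\hat g$.

Fields on $\Omega_\eta$ are identified with fields on $\Omega$ by composition with the diffeomorphism
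$$\Phi_\eta(x)=x+\rho\,\eta(\bar x)n(\bar x),\qquad \|\nabla\Phi_\eta-I\|_\infty\le C\|\eta\|_{C^1}.$$
The space $\mathbf V$ of $\Omega_\eta$ then becomes
$$\mathbf V_\eta=\{v\in\mathbf W:\ \operatorname{cof}\nabla\Phi_\eta:\nabla v=0,\ \ v\cdot n=v\cdot m_\eta\text{ on }\Gamma\},\qquad m_\eta=(I+\eta\nabla_\Gamma n)^{-1}\nabla_\Gamma\eta .$$
The form $a$ of $\Omega_\eta$ becomes a form $a_\eta$ satisfying
$$|a_\eta(v,\varphi)-a(v,\varphi)|\le C\|\eta\|_{C^1}\|v\|_{H^1}\|\varphi\|_{H^1}. \tag{3.1}$$

For $\ell\in\mathbf W^*$, let $G_\eta\ell$ be the minimizer of $\frac12a_\eta(v,v)-\ell(v)$ on $\mathbf V_\eta$. Let $G_Q\ell$ be the minimizer of $\frac12(a(v,v)+Q(v))-\ell(v)$ on $\mathbf V$. These Stokes solution operators are bounded from $\mathbf W^*$ to $\mathbf W$, uniformly in $Q$ and in small $\eta$.

**Definition 2.** A sequence $\eta_j\in C^\infty(\Gamma)$ *generates* $Q$ if $\eta_j\to0$ in $C^{1,\gamma}(\Gamma)$ for every $\gamma<1/2$, and $G_{\eta_j}\ell\rightharpoonup G_Q\ell$ in $\mathbf W$ for every $\ell\in\mathbf W^*$.

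The linearization at $u$ is
$$L(v,\varphi)=a(v,\varphi)-2c(u,v;\varphi).$$
A $Q_B$-solution is *nondegenerate* if $L+Q_B$ has trivial kernel on $\mathbf V$. By the Fredholm alternative, this form and its transpose then define isomorphisms of $\mathbf V$ onto $\mathbf V^*$.

If $u$ is a nondegenerate solution of (2.1)–(2.2), its *adjoint velocity* is the unique $w\in\mathbf V_g$ such that $L(\varphi,w)=0$ for all $\varphi\in\mathbf V$. In other words,
$$-\nu\Delta w-2D(w)u+\nabla q=0,\quad \operatorname{div}w=0\ \text{ in }\Omega,\qquad w=g\ \text{ on }\Sigma, \tag{3.2}$$
and $w$ satisfies (2.2). Both $u$ and $w$ are smooth up to the boundary, by the regularity theory for the Stokes system [2, 22].

## 4. Main results

### 4.1. Attainable friction laws

**Theorem 1.** *Every friction law on $\Gamma$ is generated by a sequence of smooth rough walls.*

The next result carries Definition 2 over to the Navier–Stokes system.

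**Proposition 1.** *Assume that $(\eta_j)$ generates $Q$.*

*(i) Every sequence of solutions $u_j$ on $\Omega_{\eta_j}$ has a subsequence converging weakly in $H^1$ to a $Q$-solution $u$, with $T(u_j)\to T_Q(u)$.*

*(ii) If $Q=Q_B$ and $u$ is a nondegenerate $Q$-solution, then for large $j$ there are solutions $u_j$ on $\Omega_{\eta_j}$ with $u_j\rightharpoonup u$ and $T(u_j)\to T_Q(u)$.*

*(iii) There is $c_*>0$, depending only on $\Omega$ and $\Sigma$, with the following property. If $\|\eta\|_{C^1}$ is small and a solution on $\Omega_\eta$ satisfies $T(u)<c_*\nu^3$, then it is the only solution, and it is nondegenerate.*

### 4.2. Drag reduction

**Theorem 2.** *Let $u$ be a nondegenerate solution of (2.1)–(2.2), with adjoint velocity $w$. Assume that $u(x_0)\times w(x_0)\ne0$ at some $x_0\in\Gamma$. Then there are $\xi\in\mathbb R^3$ and $b\in C^\infty(\Gamma)$, supported in any prescribed neighbourhood of $x_0$, such that the walls given by*
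$$\eta_\varepsilon(x)=\varepsilon^{3/2}b(x)\sin(\xi\cdot x/\varepsilon)$$
*carry solutions $u_\varepsilon$ with*
$$\lim_{\varepsilon\to0}T(u_\varepsilon)<T(u).$$

A nondegenerate solution continues uniquely under small deformations of the wall. Our main result states that such deformations always bring about the hypothesis of Theorem 2.

**Theorem 3.** *Let $\nu>0$, $\beta\ge0$ and $g$ be arbitrary, and let $u$ be a nondegenerate solution of (2.1)–(2.2). Let $\mathcal O$ be an open ball centred on $\Gamma$ whose closure does not meet $\Sigma$. Then there is $\theta\in C_c^\infty(\mathcal O)^3$ such that, for all small $t\neq0$, the continued solution $u_t$ on $(\mathrm{id}+t\theta)(\Omega)$ and its adjoint velocity $w_t$ satisfy*
$$u_t\times w_t\not\equiv0\quad\text{on }(\mathrm{id}+t\theta)(\Gamma)\cap\mathcal O .$$
*In particular, riblets placed in $\mathcal O$ strictly reduce the drag of each of these walls.*

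Nondegeneracy need not be assumed if $g$ is also allowed to vary.

**Corollary 1.** *Fix $\Sigma$, $\nu>0$ and $\beta\ge0$. For an open dense set of pairs $(\Gamma,g)$ in the $C^\infty$ topology, problem (2.1)–(2.2) has a finite nonzero number of solutions, and Theorem 2 applies to each of them.*

**Remark 1.** For large $\nu$ one has $T(u)\le C\nu$, so Proposition 1(iii) applies to both the smooth and the ribbed walls. Theorems 2 and 3 then compare uniquely determined flows. This covers a slow uniform stream past a generic obstacle.

**Remark 2.** At the generic walls of Corollary 1, the least drag among all solutions is not lower semicontinuous for $C^{1,\gamma}$ convergence, $\gamma<1/2$, although area and volume are continuous. The deformation in Theorem 3 cannot be omitted, because $u$ and $w$ are parallel on $\Gamma$ for axisymmetric flows without swirl. For the Stokes system one has $w=u$, in agreement with [4].

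## 5. Proofs of the main results

### 5.1. Riblets of critical size

**Lemma 1.** *Let $b_1,\dots,b_J\in C^\infty(\Gamma)$ and $\xi_1,\dots,\xi_J\in\mathbb R^3$, and set $k_j=[\xi_j]_{tan}$. Assume that the sets $\{|k_j(x)|:x\in\operatorname{supp}b_j\}$ are pairwise disjoint and do not contain $0$. Then, as $\varepsilon\to0$,*
$$\eta_\varepsilon=\varepsilon^{3/2}\sum_jb_j\sin(\xi_j\cdot x/\varepsilon)\quad\text{generates }Q_B,\qquad B=\nu\sum_jb_j^2\,|k_j|\,k_j\otimes k_j .$$

**Proof.** We have $\|\eta_\varepsilon\|_{C^{1,\gamma}}\le C\varepsilon^{1/2-\gamma}$, and
$$m_{\eta_\varepsilon}=\varepsilon^{1/2}\sum_jb_jk_j\cos(\xi_j\cdot x/\varepsilon)+r_\varepsilon,\qquad |r_\varepsilon|+\varepsilon|\nabla_\Gamma r_\varepsilon|\le C\varepsilon^{3/2}. \tag{5.1}$$
Let $v_\varepsilon=G_{\eta_\varepsilon}\ell$. Along a subsequence, $v_\varepsilon\rightharpoonup v$ in $\mathbf W$. Since $\operatorname{div}v_\varepsilon$ and $v_\varepsilon\cdot n$ are $O(\varepsilon^{1/2})$ in $L^2(\Omega)$ and $L^2(\Gamma)$ respectively, we have $v\in\mathbf V$.

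*Step 1. Test functions.* Fix a smooth $\varphi\in\mathbf V$, and set
$$H=\varepsilon^{1/2}\rho\sum_j(b_j\,k_j\cdot\varphi)(\bar x)\,\cos(\xi_j\cdot\bar x/\varepsilon)\,e^{-|k_j(\bar x)|d/\varepsilon},\qquad z=d\,\nabla H-H\nabla d .$$
The complex phases $\Theta_j=i\xi_j\cdot\bar x-|k_j(\bar x)|d$ satisfy $\nabla\Theta_j\cdot\nabla\Theta_j=0$ on $\Gamma$. Hence, for some $c>0$,
$$|\nabla^mH|\le C_m\varepsilon^{1/2-m}e^{-cd/\varepsilon},\qquad |\nabla^m\Delta H|\le C_m\varepsilon^{-1/2-m}e^{-cd/\varepsilon}. \tag{5.2}$$
Thus $z$ is bounded in $H^1$ and tends uniformly to zero. Moreover,
$$z=Hn\ \text{ on }\Gamma,\qquad \operatorname{div}z=d\Delta H-H\Delta d=O(\varepsilon^{1/2}),\qquad D(z)=d\nabla^2H-H\nabla^2d .$$

We now correct $\varphi+z$ into an element of $\mathbf V_{\eta_\varepsilon}$. The defect in the boundary condition is $e=H-\varphi\cdot m_{\eta_\varepsilon}$, which tends to zero in $C^1(\Gamma)$ by (5.1). We remove it by subtracting $\rho\,e(\bar x)n(\bar x)$.

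The remaining defect in the divergence constraint has zero mean and tends to zero in $L^2$. The map $\psi\mapsto\operatorname{cof}\nabla\Phi_{\eta_\varepsilon}:\nabla\psi$ sends $H^1_0(\Omega)^3$ into the functions of zero mean, and it is close to $\operatorname{div}$ in operator norm. It therefore has a uniformly bounded right inverse. We obtain $\varphi_\varepsilon\in\mathbf V_{\eta_\varepsilon}$ with $\|\varphi_\varepsilon-\varphi-z\|_{H^1}\to0$.

*Step 2. Passage to the limit.* Testing with $\varphi_\varepsilon$ and using (3.1), we get
$$\ell(\varphi)=a(v,\varphi)+2\nu\lim_{\varepsilon\to0}\int_\Omega d\,\nabla^2H:\nabla v_\varepsilon .$$
Write $\partial_d=\nabla d\cdot\nabla$. Since $d=0$ on $\Gamma$, the last integral equals
$$-\int_\Omega v_\varepsilon\cdot\nabla\partial_dH+\int_\Omega v_\varepsilon\cdot\big(\nabla^2d\,\nabla H-d\,\nabla\Delta H\big).$$
The second term is $O(\varepsilon^{1/2})$, by (5.2) and the trace inequality on the level sets of $d$. The first term equals
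$$-\int_\Gamma(v_\varepsilon\cdot m_{\eta_\varepsilon})\,\partial_dH+\int_\Omega\partial_dH\,\operatorname{div}v_\varepsilon .$$
Here the volume integral tends to zero, because $\nabla H$ is bounded in $L^2$. By (5.1), the boundary term is
$$\sum_{i,j}\int_\Gamma b_ib_j|k_j|\,(k_i\cdot v_\varepsilon)(k_j\cdot\varphi)\cos(\xi_i\cdot x/\varepsilon)\cos(\xi_j\cdot x/\varepsilon)+O(\varepsilon).$$
On $\operatorname{supp}b_i\cap\operatorname{supp}b_j$, the product of cosines converges weakly to $\delta_{ij}/2$. Indeed $k_j\ne0$ there, and $k_i\neq\pm k_j$ if $i\ne j$. Since $v_\varepsilon\to v$ strongly in $L^2(\Gamma)$, we find $\ell(\varphi)=a(v,\varphi)+Q_B(v,\varphi)$. Smooth fields are dense in $\mathbf V$, so $v=G_{Q_B}\ell$. $\square$

**Proof of Theorem 1.** Let $\mathcal G$ be the set of laws generated by some sequence. The weak operator topology is metrizable on bounded sets of operators from $\mathbf W^*$ to $\mathbf W$. By a diagonal argument, $Q\in\mathcal G$ whenever $Q_m\in\mathcal G$ and $G_{Q_m}\to G_Q$ in this topology.

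By the usual convergence of minimizers, this convergence holds under the following two conditions:

- (a) $\liminf Q_m(v_m)\ge Q(v)$ whenever $v_m\rightharpoonup v$ in $\mathbf V$;
- (b) every $v\in\mathbf V$ with $Q(v)<\infty$ is a strong limit of fields $v_m\in\mathbf V$ with $\limsup Q_m(v_m)\le Q(v)$.

*Step 1. Continuous densities.* Let $B$ be continuous, and let $\sum_i\chi_i^2=1$ be a fine smooth partition of unity on $\Gamma$, with points $x_i\in\operatorname{supp}\chi_i$. The tangential block of $B(x_i)$ is a sum of at most two terms $\xi\otimes\xi$, with $\xi\ne0$ tangent at $x_i$. For these vectors, $[\xi]_{tan}\ne0$ on $\operatorname{supp}\chi_i$.

Hence, as a form on tangent vectors, $B$ is a uniform limit of sums $\nu\sum_jb_j^2|k_j|\,k_j\otimes k_j$ with $k_j\ne0$ on $\operatorname{supp}b_j$. Replacing $(\xi_j,b_j)$ by $(R_j\xi_j,R_j^{-3/2}b_j)$ leaves such a sum unchanged. For rapidly increasing $R_j$, the hypothesis of Lemma 1 is satisfied. Thus $Q_B\in\mathcal G$.

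*Step 2. Finite measures.* Assume that $\mu$ is finite, $A$ is bounded, and $\mathcal V(x)$ is the whole tangent plane. Let $P_t$ be the heat semigroup of $\Gamma$, with kernel $p_t$, acting on Cartesian components. Set
$$B_t(x)=\int_\Gamma p_t(x,y)A(y)\,d\mu(y).$$
Jensen's inequality gives $Q_{B_t}(v)\ge\int_\Gamma AP_tv\cdot P_tv\,d\mu$. If $v_t\rightharpoonup v$ in $\mathbf V$ as $t\to0$, then $P_tv_t\rightharpoonup v$ in $H^{1/2}(\Gamma)^3$. The functional $f\mapsto\int Af\cdot f\,d\mu$ is weakly lower semicontinuous on that space, so (a) follows.

If the trace of $v$ is continuous, then $Q_{B_t}(v)=\int A:P_t(v\otimes v)\,d\mu\to Q(v)$. To obtain (b), it therefore suffices to approximate any $v$ with $Q(v)<\infty$ by fields with continuous trace, with convergence of $Q$.

Let $f$ be the trace of $v$. The truncations $f\min(1,R/|f|)$ converge to $f$ in $H^{1/2}$, and their energies converge. So we may assume that $f$ is bounded. The smooth fields $[P_sf]_{tan}$ are then uniformly bounded and converge to $f$ in $H^{1/2}$ as $s\to0$. Along a subsequence they converge $\mu$-a.e., so their energies converge as well. Finally, tangential fields of $H^{1/2}(\Gamma)^3$ have a bounded linear lifting into $\mathbf V$, which we apply to the differences of traces. This proves (b), and $Q\in\mathcal G$.

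*Step 3. The general case.* Choose a sequence $(v_i)$ which is $H^1$-dense in $\{v\in\mathbf V:Q(v)<\infty\}$, and take Borel representatives. Let $\Pi(x)$ be the orthogonal projection onto the orthogonal complement of $\operatorname{span}\{v_i(x):i\ge1\}$. Let $S=\bigcup_i\{Av_i\cdot v_i>0\}$.

The measure $\mu$ is $\sigma$-finite on $S$, and $A(x)$ vanishes on $\ker\Pi(x)$ for $x\notin S$. Also, $\ker\Pi(x)\subset\mathcal V(x)$ q.e., and $\Pi v=0$ q.e. whenever $Q(v)<\infty$. Consequently,
$$Q(v)=\int_SAv\cdot v\,d\mu\quad\text{if }\Pi v=0\text{ q.e.},\qquad Q(v)=+\infty\quad\text{otherwise}.$$

For each finite measure $\mu'$ on $\Gamma$ vanishing on sets of zero capacity, the subspace $\{v\in\mathbf V:\Pi v=0\ \mu'\text{-a.e.}\}$ is closed. Every Borel set of positive capacity carries a nonzero measure of this kind, namely the equilibrium measure of a suitable compact subset. The intersection of all these subspaces is therefore $\{v:\Pi v=0\text{ q.e.}\}$.

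Since $\mathbf V$ is separable, countably many of the subspaces have the same intersection. Taking a weighted sum of the corresponding measures, we find a single finite $\mu'$ such that, for $v\in\mathbf V$, $\Pi v=0$ $\mu'$-a.e. if and only if $\Pi v=0$ q.e.

Let $S_m$ increase to $S$, with $\mu(S_m)<\infty$ and $A$ bounded on $S_m$. The laws
$$Q_m(v)=\int_{S_m}Av\cdot v\,d\mu+m\int_\Gamma|\Pi v|^2\,d\mu'$$
are of the type treated in Step 2. They are weakly lower semicontinuous and increase to $Q$, which gives (a) and (b). $\square$

### 5.2. Convergence and variation of the drag

**Proof of Proposition 1.** The field $u=\hat g+v$ is a solution on $\Omega_\eta$ if and only if $v=G_\eta N_\eta(v)$, where
$$\langle N_\eta(v),\varphi\rangle=\int_\Omega(u\otimes u):\big(\nabla\varphi\,(\nabla\Phi_\eta)^{-1}\big)\det\nabla\Phi_\eta-a(\hat g,\varphi).$$
Likewise, $Q$-solutions correspond to fixed points of $G_QN_0$.

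Let $X=H^{7/8}(\Omega)^3$, so that the embeddings $H^1\subset X\subset L^4$ are compact. On bounded subsets of $X$, the maps $N_{\eta_j}$ converge uniformly to $N_0$, and $N_0$ has relatively compact range in $\mathbf W^*$. The operators $G_{\eta_j}$ are uniformly bounded and converge pointwise as maps into $X$. Hence the compact maps $G_{\eta_j}N_{\eta_j}$ converge to $G_QN_0$, uniformly on bounded subsets of $X$.

Suppose that fixed points $v_j$ converge to $v$ in $X$. Then $v_j\rightharpoonup v$ in $\mathbf W$, $\hat g+v$ is a $Q$-solution, and
$$T(\hat g+v_j)=a(\hat g,\hat g)+2a(\hat g,v_j)+\langle N_{\eta_j}(v_j),v_j\rangle\longrightarrow T_Q(\hat g+v).$$

(i) Since $\Sigma$ is connected and the flux of $g$ vanishes, we may take for $\hat g$ a Hopf extension [13, Chapter IX]. Given $\delta>0$, it satisfies $\|\,|\hat g|\,|v|\,\|_{L^2}\le\delta\|\nabla v\|_{L^2}$ for all $v\in\mathbf W$. Testing the equation with $v_j$ then bounds $v_j$ in $H^1$, so a subsequence converges in $X$.

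(ii) A nondegenerate solution is an isolated fixed point of $G_QN_0$, with Leray–Schauder index $\pm1$. By stability of the degree, there are fixed points $v_j\to v$ in $X$.

(iii) Let $z$ be the difference between another solution and $u$, or an element of the kernel of $L$. In both cases, working on $\Omega_\eta$,
$$2\nu\|D(z)\|_{L^2}^2\le-\int z\cdot D(u)z\le C\,(T(u)/\nu)^{1/2}\|D(z)\|_{L^2}^2 .$$
The constant $C$ comes from the Korn and Sobolev inequalities, and is uniform for small $\|\eta\|_{C^1}$. Hence $z=0$ if $T(u)/\nu^3$ is small. $\square$

**Proof of Theorem 2.** Let $B$ be a continuous field of nonnegative symmetric matrices. The implicit function theorem gives a smooth branch $u^t$ of nondegenerate $Q_{tB}$-solutions, for small $t\ge0$, with $u^0=u$.

Take $\varphi=u^t-w$ in (2.3). Since $c(u^t,u^t;u^t)=\frac12\int_\Sigma|g|^2g\cdot n$ does not depend on $t$, we get
$$T_{Q_{tB}}(u^t)=a(u^t,w)+tQ_B(u^t,w)-c(u^t,u^t;w)+\text{const}.$$
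The derivative of $u^t$ at $t=0$ belongs to $\mathbf V$, and $L(\cdot,w)$ vanishes on $\mathbf V$. Therefore
$$T_{Q_{tB}}(u^t)=T(u)+t\int_\Gamma Bu\cdot w+O(t^2). \tag{5.3}$$

Let $\xi=u(x_0)/|u(x_0)|-w(x_0)/|w(x_0)|$ and $k=[\xi]_{tan}$. Since $u(x_0)$ and $w(x_0)$ are not parallel, $(k\cdot u)(k\cdot w)<0$ near $x_0$. Take a smooth $b_0\not\equiv0$ supported there, and set $B=\nu b_0^2|k|\,k\otimes k$. By (5.3), $T_{Q_{tB}}(u^t)<T(u)$ for some small $t>0$. We conclude by Lemma 1 with $b=\sqrt t\,b_0$, and by Proposition 1(ii). $\square$

### 5.3. Oscillating deformations of a flat patch

We have $2D(w)u=u\cdot\nabla w+\nabla(u\cdot w)-(\nabla u)^Tw$. Hence $u$, $w$ and their variations all solve systems of the form
$$-\nu\Delta v+\sigma\,u\cdot\nabla v+Mv+\nabla\pi=F,\qquad \operatorname{div}v=0\quad\text{in }\Omega, \tag{5.4}$$
where $M$ is a smooth matrix field. The sign is $\sigma=1$ for the direct problem and $\sigma=-1$ for the adjoint problem.

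**Lemma 2.** *Let $v\in C^\infty(\overline\Omega)^3$ solve (5.4) with $F=0$. If $v$, $\nabla v$ and $\nabla^2v$ vanish on a nonempty open subset of $\partial\Omega$, then $v\equiv0$.*

**Proof.** By $\Delta v=-\operatorname{curl}\operatorname{curl}v$ and the curl of (5.4), the pair $Y=(v,\operatorname{curl}v)$ satisfies $|\Delta Y|\le C(|Y|+|\nabla Y|)$. Its Cauchy data vanish, so its extension by zero across that part of the boundary is locally $H^2$ and satisfies the same inequality. A solution of this inequality which vanishes on an open subset of a connected domain vanishes identically [6]. $\square$

In the rest of this subsection, $u$ is nondegenerate and $\Gamma$ contains an open disc $G\subset\{x_3=0\}$, with the fluid above it. Primes denote horizontal components, and $\det$ is the determinant of the horizontal parts of two vectors. For a unit vector $\xi\in\mathbb R^2$ and a large number $N$, we set
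$$E=e^{iN\xi\cdot x'},\qquad K_\xi=2I-\xi\otimes\xi .$$
The following lemma is proved in the Appendix.

**Lemma 3.** *Assume that the form $\mathcal L(v,\varphi)=a(v,\varphi)+\int_\Omega(\sigma u\cdot\nabla v+Mv)\cdot\varphi$ has trivial kernel on $\mathbf V$. Let $v=v_N$ be smooth solutions of (5.4) with $\|F\|_{L^2}=o(N^{3/2})$. Assume that they vanish on $\Sigma$, satisfy (2.2) on $\Gamma\setminus G$, and satisfy on $G$*
$$v_3=(Nf_1+f_0)E,\qquad \big(2\nu D(v)e_3-\beta v\big)'=(Nh_1+h_0)E,$$
*where $f_0,f_1\in C_c^\infty(G)$ and $h_0,h_1\in C_c^\infty(G)^2$ are fixed and complex valued. Then, as $N\to\infty$,*
$$\overline E\,v'\longrightarrow\frac{\sigma(\xi\cdot u')f_1}{4\nu}\,\xi-\frac1{2\nu}K_\xi h_1\quad\text{in }\mathcal D'(G). \tag{5.5}$$
*If $F=0$, then moreover $\|v\|_{L^2(\Omega)}=O(N^{1/2})$, and $\|\omega v\|_{L^2(\Omega)}=o(N^{1/2})$ for every $\omega\in C^\infty(\overline\Omega)$ vanishing on $G$.*

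For $\eta\in C_c^\infty(G)$, replace $G$ by the graph $x_3=t\eta(x')$. After transport to $\Omega$, the continued solution and its adjoint depend smoothly on $t$ in every $H^k$. This follows from elliptic regularity and the implicit function theorem, with the transport described in Step 1 of the proof of Theorem 3.

Let $\dot u$ and $\dot w$ be their derivatives at $t=0$, taken at a fixed point of space. They are linear in $\eta$, and we extend them to complex $\eta$. They vanish on $\Sigma$, satisfy (2.2) on $\Gamma\setminus G$, and solve (5.4) with
$$(\sigma,M,F)=(1,\nabla u,0)\ \text{ for }\dot u,\qquad (\sigma,M,F)=\big(-1,(\nabla u)^T,2D(w)\dot u\big)\ \text{ for }\dot w .$$
The corresponding forms $\mathcal L$ are $L$ and its transpose.

Let $y$ stand for $u$ or $w$. We differentiate (2.2), using the normal direction $(-t\nabla'\eta,1)$ and the tangent vectors $e_i+t\partial_i\eta\,e_3$. This gives, on $G$,
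$$\dot y_3=\operatorname{div}'(\eta y'),\qquad \big(2\nu D(\dot y)e_3-\beta\dot y\big)'=2\nu S[y]\nabla'\eta+\eta\,\partial_3\big(\beta y-2\nu D(y)e_3\big)', \tag{5.6}$$
where $S[y]=\frac12\big(\nabla'y'+(\nabla'y')^T\big)+(\operatorname{div}'y')I$.

**Lemma 4.** *(i) Assume that $y\in\{u,w\}$ vanishes on $G$. Let $\tau$ be a smooth real horizontal field on $G$ without zeros. Then $\tau\cdot\dot y'\not\equiv0$ on $G$ for some $\eta$.*

*(ii) Assume that $u$ has no zero on $G$ and that $w=\lambda u$ on $G$ for a function $\lambda$. If $\det(u,\dot w-\lambda\dot u)=0$ on $G$ for every $\eta$, then $\lambda\equiv0$.*

**Proof.** We take $\eta=\chi E$, with $\chi\in C_c^\infty(G)$ arbitrary. By (5.6), Lemma 3 applies to $\dot u$ with $F=0$.

(i) By (2.2) and incompressibility, $\nabla y=0$ and $\partial_3^2y_3=0$ on $G$. Hence $N\dot y$ has boundary data $f_0=f_1=0$, $h_0=0$ and $h_1=-\nu\chi\,\partial_3^2y'$. If $y=w$, its source term $2ND(w)\dot u$ is $o(N^{3/2})$ in $L^2$, because $D(w)$ vanishes on $G$.

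Suppose that $\tau\cdot\dot y'\equiv0$ for all $\eta$. Then (5.5) gives $\tau\cdot K_\xi\partial_3^2y'=0$ on $G$ for every unit $\xi$. At a given point, taking $\xi$ parallel to $\tau$ yields $\tau\cdot\partial_3^2y'=0$. It follows that $(\tau\cdot\xi)(\xi\cdot\partial_3^2y')=0$ for all $\xi$, and so $\partial_3^2y'=0$. Thus $\nabla^2y=0$ on $G$, and Lemma 2 gives $y\equiv0$. This contradicts $g\not\equiv0$.

(ii) Since $\|\dot u\|_{L^2}=O(N^{1/2})$, Lemma 3 also applies to $\dot w$. For both fields, $f_1=i\chi\,\xi\cdot y'$ and $h_1=2\nu i\chi S[y]\xi$. The two values of $\sigma$ are opposite, so
$$\overline E(\dot w'-\lambda\dot u')\longrightarrow-i\chi\Big(\frac{\lambda(\xi\cdot u')^2}{2\nu}\,\xi+K_\xi Z\xi\Big),$$
where
$$Z=S[\lambda u]-\lambda S[u]=\tfrac12\big(\nabla'\lambda\otimes u'+u'\otimes\nabla'\lambda\big)+(u'\cdot\nabla'\lambda)I .$$
At each point of $G$, and for every unit $\xi$, we therefore have
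$$\det\big(u',\ \lambda(\xi\cdot u')^2\xi+2\nu K_\xi Z\xi\big)=0 .$$
Choose the axes so that $u'=|u|e_1$ at this point. The choice $\xi=e_1$ gives $\partial_2\lambda=0$, and the choice $\xi=e_2$ gives $\partial_1\lambda=0$. Thus $Z=0$, and $\xi=(e_1+e_2)/\sqrt2$ gives $\lambda=0$. $\square$

### 5.4. Genericity

**Proof of Theorem 3.** We may shrink $\mathcal O$ so that it does not meet $\operatorname{supp}\hat g$.

*Step 1. Analytic dependence on the wall.* For small $\theta\in W_0^{2,4}(\mathcal O)^3$, the map $\mathrm{id}+\theta$ is a $C^1$ diffeomorphism of $\mathbb R^3$ preserving $\mathcal O$. We transport fields by the Piola formula
$$v\circ(\mathrm{id}+\theta)=\frac{(I+\nabla\theta)\,\hat v}{\det(I+\nabla\theta)} .$$
In dimension three, $W^{1,4}$ is an algebra of continuous functions which acts on $H^1$ by multiplication. Hence this formula identifies the spaces $\mathbf V$ and $\mathbf V_g$ of the deformed domain with those of $\Omega$. The transported forms $a$ and $c$ are analytic in $\theta$.

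The analytic implicit function theorem gives an open ball $\mathcal B$ around $0$ in $W^{2,4}_0(\mathcal O)^3$, and analytic maps $\theta\mapsto\hat u_\theta$, $\theta\mapsto\hat w_\theta$ from $\mathcal B$ to $\mathbf V_g$. They represent a nondegenerate solution and its adjoint. Since traces belong to $L^4(\Gamma)$, the map
$$J(\theta)=\hat u_\theta\times\hat w_\theta\in L^2(\Gamma\cap\mathcal O)^3$$
is analytic. The Piola formula preserves parallelism at each point.

It suffices to find one $\theta\in\mathcal B\cap C_c^\infty(\mathcal O)^3$ with $J(\theta)\ne0$. Indeed, $t\mapsto J(t\theta)$ is then analytic and not identically zero, so it does not vanish for small $t\ne0$.

Call a wall *admissible* if it comes from some $\theta\in\mathcal B\cap C_c^\infty(\mathcal O)^3$. An admissible wall remains admissible under smooth deformations that are supported in $\mathcal O$ and small in $W^{2,4}$. Assume, for a contradiction, that
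$$u\times w=0\quad\text{on the part in }\mathcal O\text{ of every admissible wall}. \tag{5.7}$$

*Step 2. Flattening.* Let $x_0\in\mathcal O$ lie on an admissible wall. In suitable Cartesian coordinates centred at $x_0$, the wall is a graph $x_3=f(x')$ with $f(0)=0$ and $\nabla'f(0)=0$. Let $\chi$ be a cut-off function equal to $1$ on the unit ball, and set
$$\theta_r(x)=-\chi(x/r)f(x')e_3,\qquad\text{so that}\quad \|\theta_r\|_{W^{2,4}}\le Cr^{3/4}.$$
For small $r$, the wall deformed by $\theta_r$ is admissible and contains the flat disc $\{|x'|<r/2,\ x_3=0\}$.

By Step 1, this deformation changes the transported velocity by $O(r^{3/4})$ in $L^4$ of the wall. If $u(x_0)\ne0$, the $L^4$ norm of $u$ on the part being flattened is at least $cr^{1/2}$. In that case, the new velocity does not vanish identically on the disc.

*Step 3. A flat disc with nonzero slip.* Suppose that $u$ vanishes on the part in $\mathcal O$ of every admissible wall. Take such a wall containing a flat disc $G\subset\mathcal O$. Differentiating $u_t(x',t\eta)=0$, and using $\nabla u=0$ on $G$, we get $\dot u=0$ on $G$ for every $\eta$. This contradicts Lemma 4(i).

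Hence $u(x_0)\ne0$ at some point $x_0\in\mathcal O$ of some admissible wall. By Step 2, there is an admissible wall containing a flat disc $G\subset\mathcal O$ on which $u$ has no zero.

*Step 4. Conclusion.* By (5.7), $w=\lambda u$ on this disc for a smooth function $\lambda$. We differentiate the identity $\det(u_t,w_t)(x',t\eta)=0$ at $t=0$. Condition (2.2) gives $\nu\partial_3y'=\beta y'$ on $G$ for $y=u,w$, so the terms containing $\partial_3$ vanish. We obtain
$$\det(u,\dot w-\lambda\dot u)=0\quad\text{on }G,\ \text{ for every }\eta .$$
By Lemma 4(ii), $\lambda\equiv0$. Then $w=0$ and $\det(u,\dot w)=0$ on $G$ for every $\eta$. This contradicts Lemma 4(i), applied with $\tau=(-u_2,u_1)$. $\square$

**Proof of Corollary 1.** The Hopf extension gives an a priori bound which is locally uniform in $(\Gamma,g)$. Hence solutions exist, by the Leray–Schauder theorem, and they form a compact set that depends upper semicontinuously on $(\Gamma,g)$. If all of them are nondegenerate, they are finite in number, and the solutions for nearby data are exactly their continuations. The condition $u\times w\not\equiv0$ is preserved under small perturbations. This proves openness.

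For density, we first perturb $g$, using the transversality argument of Saut and Temam [21]. Let $u$ be a solution. Suppose that $\psi\in\mathbf V$ satisfies $L(v,\psi)=0$ for all $v\in\mathbf V_h$ and all smooth data $h$ of zero flux, including $h=0$. Then $\psi$ solves the homogeneous adjoint system, and its traction on $\Sigma$ is a constant multiple of $n$.

Since $\psi=0$ on $\Sigma$ and $\operatorname{div}\psi=0$, it follows that $\nabla\psi=0$ and that the pressure is constant on $\Sigma$. The tangential part of the equation and incompressibility then give $\nabla^2\psi=0$ on $\Sigma$. By Lemma 2, $\psi=0$.

By compactness, there are thus smooth data $h_1,\dots,h_m$ with the following property. For the datum $g+\sum s_ih_i$, the equation has a surjective derivative with respect to $(s,u)$ at every solution with $s$ small. These solutions form a smooth $m$-dimensional manifold. Sard's theorem, applied to its projection onto $s$, provides arbitrarily small $s$ for which all solutions are nondegenerate. It remains to apply Theorem 3 to each of these finitely many solutions in turn. $\square$

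## 6. Application to a stirred vessel

The gain provided by Theorem 2 may be small. We now show that it can also be as large as we wish. Let
$$\mathcal E=\Big\{x_1^2+x_2^2+\tfrac4{13}x_3^2<1\Big\},\qquad U(x)=e_3\times x,\qquad \eta=x_2(3x_1^2+3x_2^2+4x_3^2-5).$$
The fluid fills the region between a rotor $\Sigma=\{|x|=\delta\}$ and the wall
$$\Gamma^t=\{x+t\eta(x)n(x):\ x\in\partial\mathcal E\}.$$
We take $g=U$ and $\beta=0$. The drag is then the torque needed to turn the rotor at unit angular velocity.

**Theorem 4.** *For every $\Lambda>1$ there are $\nu,\delta,t>0$ with the following properties.*

*(i) The smooth wall $\Gamma^t$ carries a unique steady flow, whose drag $T$ is positive.*

*(ii) There are smooth rough walls converging to $\Gamma^t$ in $C^{1,\gamma}$ for all $\gamma<1/2$, each carrying a unique steady flow, whose drags satisfy*
$$\lim_{j\to\infty}T_j<T/\Lambda .$$

The spheroid $\mathcal E$ is chosen so that one of its inertial modes (see [15]) is at rest in the laboratory frame. This mode is
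$$\psi=\big(-2x_1x_2,\ 7x_1^2+5x_2^2+4x_3^2-5,\ -8x_2x_3\big),\qquad p=x_1(3x_1^2+3x_2^2+4x_3^2-5).$$
A direct computation gives
$$U\cdot\nabla\psi+e_3\times\psi=-\nabla p,\qquad \operatorname{div}\psi=0,\qquad \psi\cdot n=0\text{ on }\partial\mathcal E,\qquad U\cdot\nabla\eta=p . \tag{6.1}$$
The deformation $t\eta$ excites this mode at resonance. Friction acting across the direction of $U$ suppresses the resonance without opposing the rotation.

**Proof.** We take $\delta=\nu$. On $\Gamma^t$, with normal $n_t$, consider the friction matrices
$$\kappa\,(n_t\times U)\otimes(n_t\times U),\qquad \kappa\in\{0,1\}.$$
For fields on $\mathcal E$, set
$$a_0(v,\varphi)=2\int_{\mathcal E}D(v):D(\varphi),\qquad \mathcal C(v,\varphi)=\int_{\mathcal E}(U\cdot\nabla v+e_3\times v)\cdot\varphi,$$
$$Q_0(v,\varphi)=\int_{\partial\mathcal E}\big(v\cdot(n\times U)\big)\big(\varphi\cdot(n\times U)\big).$$
The form $\mathcal C$ is skew-symmetric on $H^1(\mathcal E)^3$. Below, $\mathbf V$ refers to the wall $\Gamma^0=\partial\mathcal E$, and fields vanishing on $\Sigma$ are extended by zero inside the rotor.

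*Step 1. Expansion in $t$.* For $t=0$ and either value of $\kappa$, the field $U$ is a solution. It is nondegenerate because $\mathcal C$ is skew-symmetric. The Piola transport and the implicit function theorem give a smooth branch $u_t$ of nondegenerate solutions.

Let $v$ be the derivative of $(u_t-U)\circ\Phi_{t\eta}$ at $t=0$. For every $t$, the field $U$ has zero strain, it is orthogonal to $n_t\times U$, and $U\cdot\nabla U$ is a gradient. Moreover, $U\cdot n_t=-tp+O(t^2)$ by (6.1). Hence $v$ is solenoidal, vanishes on $\Sigma$, and satisfies
$$v\cdot n=p\ \text{ on }\partial\mathcal E,\qquad \nu a_0(v,\varphi)+\kappa Q_0(v,\varphi)+\mathcal C(v,\varphi)=0\quad\text{for all }\varphi\in\mathbf V . \tag{6.2}$$
The drag of $u_t$ is
$$t^2R_\kappa(\nu)+o(t^2),\qquad R_\kappa(\nu)=\nu a_0(v,v)+\kappa Q_0(v,v). \tag{6.3}$$

Let $(r,\vartheta,x_3)$ be cylindrical coordinates. We say that a field has *order one* if its cylindrical components are combinations of $\cos\vartheta$ and $\sin\vartheta$ with coefficients depending on $(r,x_3)$. The solution of (6.2) is unique, so it has order one by rotational invariance.

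The only rigid motions tangent to $\partial\mathcal E$ are the multiples of $U$. Korn's inequality therefore gives, for all fields of order one,
$$\|v\|_{H^1(\mathcal E)}\le C\big(\|D(v)\|_{L^2(\mathcal E)}+\|v\cdot n\|_{L^2(\partial\mathcal E)}\big). \tag{6.4}$$

*Step 2. The smooth wall ($\kappa=0$).* Write $\psi=\operatorname{curl}\Psi$, with $\Psi$ polynomial and $\Psi(0)=0$. Let $\chi$ be a cut-off function equal to $1$ near the closed unit ball. The field
$$\psi_\delta=\psi-\operatorname{curl}\big(\chi(x/\delta)\Psi\big)$$
belongs to $\mathbf V$, is bounded in $H^1$, and satisfies $\|\psi-\psi_\delta\|_{L^2}\le C\delta^{3/2}$. By (6.1), (6.2) and (6.4),
$$\int_{\partial\mathcal E}p^2=\mathcal C(v,\psi)=-\nu a_0(v,\psi_\delta)+\mathcal C(v,\psi-\psi_\delta)\le C\nu\big(\|D(v)\|_{L^2}+1\big).$$
Consequently,
$$\liminf_{\nu\to0}\ \nu R_0(\nu)>0. \tag{6.5}$$

*Step 3. The wall with friction ($\kappa=1$).* Fix a smooth solenoidal field $F$ of order one, equal to $pn$ on $\partial\mathcal E$ and vanishing near the origin. For small $\nu$, the field $y_\nu=\nu(v-F)$ belongs to $\mathbf V$. Testing (6.2) with $y_\nu$ gives
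$$a_0(y_\nu,y_\nu)+\nu^{-1}Q_0(y_\nu,y_\nu)=-\nu a_0(F,y_\nu)-\mathcal C(F,y_\nu). \tag{6.6}$$
By (6.4), $y_\nu$ is bounded in $H^1$. The left-hand side of (6.6) then equals $\nu R_1(\nu)+O(\nu)$.

Let $y$ be a weak limit point of $y_\nu$. It has order one, it is tangent to $\partial\mathcal E$, and $Q_0(y,y)=0$. Thus $y_r=y_3=0$ on $\partial\mathcal E$.

Multiplying (6.2) by $\nu$ and passing to the limit, we get $\mathcal C(y,\varphi)=0$ for all smooth solenoidal $\varphi$ with compact support in $\mathcal E\setminus\{0\}$. Hence
$$U\cdot\nabla y+e_3\times y=-\nabla P\qquad\text{for some }P\in H^1(\mathcal E).$$
Since $y$ has order one, $U\cdot\nabla y-e_3\times y$ is the image of $y$ under a quarter turn about the axis, and so it belongs to $H^1$. It follows that $P\in H^2(\mathcal E)$. In particular, $P$ is bounded.

Normalize $P$ to have zero mean, and use the same letters for the complex coefficients of $e^{i\vartheta}$. The last equation reads
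$$iy_r-2y_\vartheta=-\partial_rP,\qquad iy_\vartheta+2y_r=-iP/r,\qquad iy_3=-\partial_3P .$$
It follows that
$$\partial_r(r^2P)=3ir^2y_r,\qquad \partial_3(r^2P)=-ir^2y_3 .$$
Therefore $r^2P$ is constant along a meridian of $\partial\mathcal E$. The constant is zero, because $P$ is bounded near the poles. Thus $P=0$ on $\partial\mathcal E$, and
$$\mathcal C(F,y)=-\mathcal C(y,F)=\int_{\partial\mathcal E}P\,p=0 .$$
This holds for every limit point $y$, so (6.6) yields
$$\lim_{\nu\to0}\ \nu R_1(\nu)=0. \tag{6.7}$$

*Step 4. Conclusion.* By (6.5) and (6.7), we can fix $\nu$ such that $R_1(\nu)<R_0(\nu)/\Lambda$. By (6.3), for small $t>0$ the drag $T$ of the smooth wall is positive and smaller than $c_*\nu^3$, and the drag with friction is smaller than $T/\Lambda$.

Theorem 1 and Proposition 1(ii), applied on $\Gamma^t$, give rough walls and solutions whose drags converge to the drag with friction. These walls and $\Gamma^t$ are $C^1$-small graphs over $\partial\mathcal E$. All the flows involved are therefore unique, by Proposition 1(iii). $\square$

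## Appendix

**Proof of Lemma 3.** All forms are extended bilinearly to complex fields. Set $f=(Nf_1+f_0)E$, $h=(Nh_1+h_0)E$ and $s=Nx_3$. The weak formulation is
$$\mathcal L(v,\varphi)+\int_Gh\cdot\varphi'=\int_\Omega F\cdot\varphi\qquad\text{for all }\varphi\in\mathbf V . \tag{A.1}$$

*Step 1. Lifting of the normal velocity.* Let $H$ be the Poisson extension of $f$ to the upper half-space, and let
$$v^0=He_3-x_3\nabla H .$$
This field solves the homogeneous Stokes system, and $D(v^0)=-x_3\nabla^2H$. On $\{x_3=0\}$, it equals $fe_3$ and its shear stress vanishes.

The Fourier transform of $f$ decays rapidly away from $N\xi$. Hence, in the slab $0<x_3<1$,
$$v^0=Nf_1E\,(-is\xi,\ 1+s)\,e^{-s}+e_N,\qquad \|e_N\|_{L^2}+N^{-1}\|\nabla e_N\|_{L^2}=O(N^{-1/2}). \tag{A.2}$$
On compact subsets of $\{x_3\ge0\}$ that do not meet $(\operatorname{supp}f_0\cup\operatorname{supp}f_1)\times\{0\}$, the function $H$ and its derivatives are $O(N^{-m})$ for all $m$. This follows by integration by parts in the Poisson integral.

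We cut off $v^0$ inside a thin cylinder over $G$. Since $\int_Gf=0$ by incompressibility of $v$, we can restore zero divergence by a field of size $O(N^{-m})$ in $H^1_0(\Omega)^3$. We still call the result $v^0$. Then $r=v-v^0$ belongs to $\mathbf V$, $r'=v'$ on $G$, and
$$\|a(v^0,\cdot)\|_{\mathbf V^*}=O(N^{-1}),\qquad \|v^0\|_{L^2}=O(N^{1/2}).$$

*Step 2. Estimate of the remainder.* Integrating the transport term by parts, we get $\|\mathcal L(v^0,\cdot)\|_{\mathbf V^*}=O(N^{1/2})$. Also $\|h\|_{H^{-1/2}(\Gamma)}=O(N^{1/2})$. Since $\mathcal L$ defines an isomorphism, (A.1) gives
$$\|r\|_{H^1}\le C\big(N^{1/2}+\|F\|_{L^2}\big)=o(N^{3/2}). \tag{A.3}$$

Suppose now that $F=0$. We have $N^{-1/2}v^0\rightharpoonup0$ in $L^2$ and $N^{-1/2}h\rightharpoonup0$ in $H^{-1/2}$. Hence $N^{-1/2}r$ tends to zero weakly in $H^1$ and strongly in $L^2$. If $\omega$ vanishes on $G$, then (A.2) gives $\|\omega v^0\|_{L^2}=O(N^{-1/2})$. This proves the last assertion of the lemma.

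*Step 3. Test fields.* Put $\tau_1=\xi^\perp$, $\tau_2=\xi$, and
$$Y_1(s)=(\xi^\perp,0)\,e^{-s},\qquad Y_2(s)=\big((1-s)\xi,\ is\big)\,e^{-s}.$$
The fields $Y_k\overline E$, $k=1,2$, solve the homogeneous Stokes system. They satisfy $Y_k(0)=(\tau_k,0)$ and $(\partial_sY_k)'(0)=-k\tau_k$. They are the curls of constant multiples of $N^{-1}e^{-s}\overline E\,e_3$ and $N^{-1}se^{-s}\overline E\,(\xi^\perp,0)$, respectively.

Multiply these potentials by $\zeta\in C_c^\infty(G)$ and by a fixed cut-off function of $x_3$, and take the curl. We obtain fields $\varphi_k\in\mathbf V$ with leading term $\zeta Y_k\overline E$, and $\|\varphi_k\|_{L^2}=O(N^{-1/2})$.

With the pressure cut off in the same way, the Stokes residual of $\varphi_k$ is $\overline E$ times an amplitude which is bounded, together with its $x'$-derivatives, by $CNe^{-s/2}$. One integration by parts in $x'$ shows that its integral against $r$ is $O(N^{-1/2})\|r\|_{H^1}$.

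On $G$, we have $(2D(\varphi_k)e_3)'=-kN\zeta\overline E\tau_k$, up to a term which is $O(N^{-1/2})$ in $H^{-1/2}$. The trace of $\varphi_k$ is also $O(N^{-1/2})$ in $H^{-1/2}$. Green's formula and (A.3) therefore give
$$\mathcal L(r,\varphi_k)=k\nu N\int_G\zeta\,\overline E\,\tau_k\cdot v'+o(N). \tag{A.4}$$

*Step 4. The inertial term.* Since $u_3=O(x_3)$ above $G$, the operator $u\cdot\nabla$ acts on the leading term of (A.2) as multiplication by $iN\,\xi\cdot u'(x',0)$, up to lower order terms. The profile in (A.2) is orthogonal to $Y_1$. Its product with $Y_2$ is $2is^2e^{-2s}$, whose integral over $(0,\infty)$ is $i/2$. Hence
$$\mathcal L(v^0,\varphi_1)=O(1),\qquad \mathcal L(v^0,\varphi_2)=-\frac{\sigma N}2\int_G\zeta\,(\xi\cdot u')f_1+O(1). \tag{A.5}$$

Finally, $\int_Gh\cdot\varphi_k'=N\int_G\zeta\,\tau_k\cdot h_1+O(1)$ and $\int_\Omega F\cdot\varphi_k=o(N)$. We insert (A.4) and (A.5) into (A.1) and divide by $N$. This gives, in $\mathcal D'(G)$,
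$$\overline E\,\xi^\perp\cdot v'\to-\frac{\xi^\perp\cdot h_1}{\nu},\qquad \overline E\,\xi\cdot v'\to\frac{\sigma(\xi\cdot u')f_1}{4\nu}-\frac{\xi\cdot h_1}{2\nu},$$
which is (5.5). The solvability of the divergence equation in $H^1_0$, used here and in Section 5.1, can be found in [13, 14]. $\square$
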